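\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\proj}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Relations among divisors on Fano manifolds]{Relations among divisors and the Picard
number of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J45, 14N35, 14F10}

\begin{abstract}
Let $X$ be a Fano manifold of pseudoindex $i_X\ge 2$ whose algebraic cycles are detected by
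products of divisors. We prove that a general subspace of codimension $m$ of $H^2(X)$ satisfies
no cohomological relation of degree $\le (m+1)(i_X-1)$. This range is optimal, and its last case is
Mukai's inequality. It follows that $b_{2k}(X)\ge\binom{\rho_X}{k}$ for every $k$. In degrees
$\le i_X+1$ no assumption on cycles is needed, and the number of relations of degree $i_X$
characterizes the powers of projective space.
\end{abstract}

\maketitle

\section{Introduction}

A smooth connected complex projective variety $X$ of dimension $n>0$ is a {\em Fano manifold} if
$-K_X$ is ample. Its {\em Picard number} is $\rho_X=\dim H^2(X,\C)$, and its {\em pseudoindex} is
$$i_X:=\min\{-K_X\cdot C \ |\ C\subset X \text{ a rational curve}\}.$$
We write $b_j(X)$ for the Betti numbers of $X$.\par
\medskip
The following statement was conjectured by Mukai \cite{Kata} for the index, and by Bonavero,
Casagrande, Debarre and Druel \cite{BCDD} for the pseudoindex.

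\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{GM}
Every Fano manifold satisfies $\rho_X(i_X-1)\le n$, and equality holds exactly for
$X=(\proj^{i_X-1})^{\rho_X}$.
\end{theorem}

Wi\'sniewski \cite{Wimu} showed in 1990 that $2i_X>n+2$ forces $\rho_X=1$. The conjecture was
later settled in dimension four \cite{BCDD}, in dimension five \cite{ACO} and for toric
varieties \cite{Cas06}. In 2010 Novelli and Occhetta \cite{NO} used chains of rational curves to
prove it for $i_X\ge (n+3)/3$, and Novelli \cite{No} reached $i_X>n/3$. The general case was
obtained in 2026 by OpenAI \cite{OAI}, by means of quantum cohomology. Building on that work, Li
\cite{Li} classified the manifolds with $\rho_X(i_X-1)=n-1$.\par
\medskip
Theorem (\ref{GM}) concerns a single degree of the cohomology ring: it says that a general
divisor class has a nonzero power in degree $\rho_X(i_X-1)$. It puts no constraint on $X$ once
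$n$ is large. We propose that it is the last of a sequence of statements, which constrain the ring
in every dimension.

\begin{conjecture}\label{main}
Let $X$ be a Fano manifold with $i_X\ge2$. Let $0\le m<\rho_X$ and $k\le (m+1)(i_X-1)$. Then,
for a general subspace $W\subset H^2(X,\C)$ of codimension $m$, the cup product
$$\sym^kW\longrightarrow H^{2k}(X,\C)$$
is injective.
\end{conjecture}

The case $m=\rho_X-1$ is the inequality of Theorem (\ref{GM}). The range of $k$ cannot be
enlarged for any $m$. Indeed, on $(\proj^{i-1})^{\rho}$ every subspace of codimension $m$ contains
a nonzero class pulled back from $m+1$ factors, and the power of exponent $(m+1)(i-1)+1$ of this
class vanishes. Taking $m=k-1$ in the conjecture we get
\begin{equation}\label{binom}
b_{2k}(X)\ \ge\ \binom{\rho_X}{k}\quad\text{for all }k,\qquad\text{hence}\qquad
\rho_X\le\log_2\sum_j b_j(X).
\end{equation}
Del Pezzo surfaces show that (\ref{binom}) fails for $i_X=1$.\par
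\medskip
In section (\ref{general}) we prove Conjecture (\ref{main}) in degree $k$ for every $X$ on which
each nonzero algebraic class of codimension $\le k-i_X$ meets some product of divisors
nontrivially (Theorem (\ref{betti})). So the conjecture holds in all degrees when the even
cohomology of $X$ is generated by divisors. We obtain (\ref{binom}) for all toric Fano manifolds
with $i_X\ge 2$, and for all Fano complete intersections of ample divisors in smooth projective
toric varieties with $i_X\ge2$. In these cases the total Betti number equals $2^{\rho_X}$ only
for $(\proj^1)^{\rho_X}$.

The assumption is empty for $k\le i_X+1$. In section (\ref{low}) we deduce that {\em every}
Fano manifold with $i_X\ge 2$ has $b_6(X)\ge\binom{\rho_X}{3}$ and
$$b_{2i_X}(X)\ \ge\ \binom{\rho_X+i_X-1}{i_X}-\rho_X,$$
with equality in the last bound only for $(\proj^{i_X-1})^{\rho_X}$. The extremal varieties of
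Mukai's problem are thus characterized with no reference to the dimension.

We have not been able to remove the assumption for $k>i_X+1$, so Conjecture (\ref{main}) remains
open in general. Remark (\ref{left}) says exactly what is missing.\par
\medskip
The key result is Theorem (\ref{key}). It shows that a relation among general divisors receives no
quantum correction. Each possible correction comes from a class of rational curves, and moving
$W$ into the hyperplane orthogonal to that class turns it into a relation of smaller total degree.
That a curve of anticanonical degree $d$ accounts for $d-1$ dimensions is the principle behind
\cite{BCDD, NO, OAI}, and the specialization of $W$ is in the spirit of Hirschowitz's Horace method
\cite{Hi}. To conclude we need to know that a nontrivial relation does receive a correction. This
is proved in section (\ref{torsion}), from the positivity of point descendants discovered in
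\cite{OAI} and the Mellin transform of Loeser and Sabbah \cite{LS}. Section (\ref{back}) collects
the facts on Gromov--Witten invariants that we use.

\section{Quantum multiplication by divisors}\label{back}

From now on $X$ is a Fano manifold of dimension $n$, with $\rho=\rho_X$ and $i=i_X\ge2$.\par
\medskip
{\bf Notation}: We set $H_a=H^{2a}(X,\C)$ and $H=\bigoplus_a H_a$. We write $(\,,\,)$ for the
Poincar\'e pairing and $\pt\in H_n$ for the class of a point. A class in $H_a$ has {\em codimension}
$a$. It is {\em algebraic} if it is a complex linear combination of classes of subvarieties.

The space $N^1=H_1$ is spanned by divisors. Its dual $N_1$ contains the lattice $\Lambda$ of numerical
classes of $1$-cycles. We put $d_\gamma=-K_X\cdot\gamma$, and we let $E\subset\Lambda$ be the set of
nonempty sums of classes of rational curves. Every $\gamma\in E$ has $d_\gamma\ge i$, and only
finitely many $\gamma\in E$ lie below a given degree.

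An element $P\in\sym N^1$ is a polynomial function on $N_1$, and it acts on $H$ by cup product.
For $\gamma\in N_1$ let $\partial_\gamma$ be the derivation of $\sym N^1$ with
$\partial_\gamma D=D\cdot\gamma$ for $D\in N^1$. We set
$$P_\gamma(z)=\sum_{j\ge0}\frac{z^j}{j!}\,\partial_\gamma^jP.$$
This is the result of substituting $D+z\,D\cdot\gamma$ for each $D$ in $P$.

\begin{definition}
For $\gamma\in E$ and $j\ge0$, define the endomorphism $T_{\gamma,j}$ of $H$ by
$$(T_{\gamma,j}\,x,y)=\langle x,\tau_j(y)\rangle_\gamma .$$
The right side is the genus zero two-point descendant Gromov--Witten invariant, summed over the
homology classes of numerical class $\gamma$. We put $S_\gamma=T_{\gamma,0}$ and
$$T_\gamma=\sum_{j\ge0}z^{-j-1}\,T_{\gamma,j}.$$
We also put $T_0=\mathrm{id}$, and $T_\gamma=0$ if $\gamma\notin E\cup\{0\}$.
\end{definition}

\begin{remark}
The operator $T_{\gamma,j}$ is induced by an algebraic cycle on $X\times X$, so it preserves
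algebraic classes. The virtual dimension formula gives
\begin{equation}\label{degree}
T_{\gamma,j}(H_a)\subset H_{a+j+1-d_\gamma}.
\end{equation}
In particular only finitely many $S_\gamma$ are nonzero. Each $S_\gamma$ is self-adjoint.
\end{remark}

\begin{definition}
Write the elements of the group algebra $\C[\Lambda]$ as combinations of monomials $q^\gamma$. For
$D\in N^1$ let $\theta_D$ be the derivation with $\theta_Dq^\gamma=(D\cdot\gamma)\,q^\gamma$. Set
$$A_D=D+\sum_{\beta\in E}(D\cdot\beta)\,q^\beta S_\beta,\qquad \nabla_D=z\theta_D+A_D .$$
\end{definition}

The operator $A_D$ is small quantum multiplication by $D$, so the $A_D$ commute. Since
$\theta_DA_{D'}=\theta_{D'}A_D$ as matrices with entries in $\C[\Lambda]$, the $\nabla_D$ commute
too. Hence $P(\nabla)$ is defined for every $P\in\sym N^1$. If $z$ has degree $1$ and $q^\gamma$
has degree $d_\gamma$, then $\nabla_D$ is homogeneous of degree $1$.

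The next identity expresses that the $T_\gamma$ form Givental's fundamental solution.

\begin{proposition}[Cf. {\cite[Section 6]{Gi}}]\label{fund}
For $\gamma\in E$ and $D\in N^1$ we have
$$(D+z\,D\cdot\gamma)\,T_\gamma=T_\gamma\, D+\sum_{\beta\in E}(D\cdot\beta)\,T_{\gamma-\beta}\,S_\beta .$$
\end{proposition}

\begin{proof}
The coefficient of $z^0$ is $(D\cdot\gamma)S_\gamma$ on both sides. For the coefficient of
$z^{-j-1}$ we compute $\langle x,D,\tau_{j+1}(y)\rangle_\gamma$ in two ways (see \cite{KM}). The
divisor equation gives
$$(D\cdot\gamma)\langle x,\tau_{j+1}(y)\rangle_\gamma+\langle x,\tau_j(Dy)\rangle_\gamma .$$
The topological recursion relation gives
$$\langle Dx,\tau_j(y)\rangle_\gamma+
\sum_{\beta,\,\gamma-\beta\in E}(D\cdot\beta)\langle S_\beta x,\tau_j(y)\rangle_{\gamma-\beta}.$$
Equating the two expressions proves the claim.
\end{proof}

\begin{corollary}\label{expand}
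Let $P\in\sym N^1$ and $\alpha\in H$, and write
$$P(\nabla)\alpha=\sum_{\beta\in E\cup\{0\}}q^\beta f_\beta,\qquad f_\beta\in H[z].$$
Then $f_0=P\alpha$, and for every $\gamma\in E$
\begin{equation}\label{basic}
\sum_\beta T_{\gamma-\beta}\,f_\beta=P_\gamma(z)\,T_\gamma\,\alpha .
\end{equation}
\end{corollary}

\begin{proof}
Put $T=\sum q^\gamma T_\gamma$. Proposition (\ref{fund}) says that
$T\circ\nabla_D=(D+z\theta_D)\circ T$. Apply this repeatedly to $\alpha$ and take the coefficient
of $q^\gamma$.
\end{proof}

Apart from Theorem (\ref{GM}), which enters only in Corollary (\ref{all}) and in the equality
cases, we take from \cite{OAI} the following result.

\begin{proposition}[{\cite[Sections 2 and 3]{OAI}}]\label{period}
Define $v_\beta\in H$, for $\beta\in E$, by
$(v_\beta,x)=\sum_{j\ge0}\langle\tau_j(\pt),x\rangle_\beta$. Let
$v=\pt+\sum_{\beta\in E}q^\beta v_\beta$. Then
\begin{itemize}
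\item[(a)] $\theta_Dv=A_Dv$ for every $D\in N^1$;
\item[(b)] $(v_\beta,1)>0$ whenever $\beta$ is the class of a free rational curve, and these
classes are Zariski dense in $N_1$.
\end{itemize}
\end{proposition}

\section{Torsion classes}\label{torsion}

Let $\D$ be the ring of algebraic differential operators on the torus
$\operatorname{Spec}\C[\Lambda]$. It is generated by $\C[\Lambda]$ and by the polynomial ring
$\C[\theta]$ in the operators $\theta_D$. For $P\in\sym N^1$ we have
$$P(\theta)\,q^\gamma=q^\gamma P_\gamma(1)(\theta).$$
We call an element of a $\D$-module {\em torsion} if a nonzero element of $\C[\theta]$ kills it.
By the displayed rule, the torsion elements form a $\D$-submodule.

By a {\em connection} we mean a $\D$-module which is finitely generated over $\C[\Lambda]$. It is
then locally free, and so are its $\D$-submodules and their quotients. We first recall that the
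Mellin transform of \cite{LS} commutes with duality, in the form that we need.

\begin{lemma}\label{dual}
If all the elements of a connection $\B$ are torsion, then the same holds for the dual
connection $\B^\vee$.
\end{lemma}

\begin{proof}
The set of nonzero polynomials is stable under the translations $P\mapsto P_\gamma(1)$. Hence
$$\D'=\C(\theta)\otimes_{\C[\theta]}\D=\D\otimes_{\C[\theta]}\C(\theta)$$
is a localization of $\D$, flat on both sides. Our assumption means that $\D'\otimes_\D\B=0$.
Since $\D$ is noetherian and $\B$ is finitely generated,
$$\ext^\rho_\D(\B,\D)\otimes_\D\D'=\ext^\rho_{\D'}(\D'\otimes_\D\B,\D')=0 .$$
So every element of the right module $\ext^\rho_\D(\B,\D)$ is killed by a nonzero polynomial. The
associated left module is $\B^\vee$ (\cite[Example 2.6.10]{HTT}). If we change sides by means of the
invariant volume form, $\theta_D$ is just replaced by $-\theta_D$. The statement follows.
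\end{proof}

\begin{definition}
Let $\M$ be the connection $H\otimes\C[\Lambda]$ on which $\theta_D\in\D$ acts by
$$\delta_D=\theta_D-A_D=-\nabla_D|_{z=-1},$$
and let $\B\subset\M$ be the submodule of torsion elements. A class $\alpha\in H$ is a
{\em torsion class} if $\alpha\otimes1\in\B$.
\end{definition}

Thus $\alpha$ is a torsion class as soon as $P(\nabla)\alpha=0$ for some nonzero homogeneous $P$.

\begin{proposition}\label{ortho}
If $\alpha\in H_a$ is a torsion class, then $(\alpha,Q)=0$ for every $Q\in\sym^{n-a}N^1$.
\end{proposition}

\begin{proof}
Assume by contradiction that $Q\alpha=\pt$ for some $Q\in\sym^{n-a}N^1$. The element
$u=Q(-\delta)\alpha$ belongs to $\B$. It is supported on $E\cup\{0\}$ and its constant term
is $\pt$.

We first approximate the series $v$ of Proposition (\ref{period}) by elements of $\B$. Let $F^j$ be
the space of formal series $\sum q^\gamma x_\gamma$, with $x_\gamma\in H$, supported on the classes
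$\gamma\in E\cup\{0\}$ of degree $d_\gamma\ge j$. Put $\omega=-K_X$. The operator $\delta_\omega$
preserves each $F^j$, and it acts on $F^j/F^{j+1}$ as $j-\omega$. Hence $(\delta_\omega-j)^{n+1}$
maps $F^j$ into $F^{j+1}$. Set
$$\Pi_N=\prod_{j=1}^N\Bigl(1-\frac{\delta_\omega}{j}\Bigr)^{n+1}.$$
We have $u-v\in F^1$, and $\Pi_Nv=v$ because $\delta_\omega v=0$. Therefore
\begin{equation}\label{approx}
\Pi_Nu-v\in F^{N+1},\qquad \Pi_Nu\in\B .
\end{equation}

Since the $A_D$ are self-adjoint, the Poincar\'e pairing identifies $\M^\vee$ with
$H\otimes\C[\Lambda]$, endowed with the operators $\delta^\vee_D=\theta_D+A_D$. Let
$\B^\perp\subset\M^\vee$ be the annihilator of $\B$, so that $\M^\vee/\B^\perp=\B^\vee$. An element
$y\in\B^\perp$ is a Laurent polynomial, and it pairs to zero with $\Pi_Nu$ for every $N$. By
(\ref{approx}) it follows that $(v,y)=0$.

By Lemma (\ref{dual}) there is a nonzero $R\in\sym N^1$ with $R(\delta^\vee)1\in\B^\perp$. Part (a)
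of Proposition (\ref{period}) gives $\theta_D(v,y)=(v,\delta_D^\vee y)$ for every $y\in\M^\vee$. Thus
$$R(\theta)\,(v,1)=(v,R(\delta^\vee)1)=0 .$$
This means that $R(\beta)\,(v_\beta,1)=0$ for every $\beta\in E$, which contradicts part (b) of the
same proposition.
\end{proof}

\begin{definition}
We say that $X$ satisfies {\em condition $(D_j)$} if, for every $a\le j$ and every nonzero
algebraic class $\alpha\in H_a$, there is $Q\in\sym^{n-a}N^1$ with $(\alpha,Q)\ne0$.
\end{definition}

\begin{remark}\label{when}
Condition $(D_1)$ always holds. More generally $(D_j)$ holds if $H_a$ is spanned by products of
divisors for every $a\le\min\{j,n/2\}$. Indeed, for $a\le n/2$ the Hard Lefschetz theorem shows
that $H_{n-a}=\omega^{n-2a}H_a$ is spanned by products of divisors whenever $H_a$ is, and we conclude
by Poincar\'e duality.
\end{remark}

\begin{corollary}\label{notors}
The class $1$ is not a torsion class. If $X$ satisfies $(D_j)$, then no nonzero algebraic class of
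codimension $\le j$ is a torsion class.
\end{corollary}

\section{General subspaces of divisors}\label{general}

We now prove Conjecture (\ref{main}) under condition $(D_{k-i})$. The induction requires a
version of the statement in which $1$ is replaced by an arbitrary algebraic class. Its geometric
step is the following specialization.

\begin{lemma}\label{special}
Let $V\subset N^1$ be a subspace and let $\gamma\in N_1$ be such that $V\not\subset\gamma^\perp$.
Let $0\le s\le k$ and $e_s,\dots,e_k\in H$. Define
$$\Psi\colon\sym^kV\longrightarrow H,\qquad
\Psi(P)=\sum_{j=s}^k\frac1{j!}\,(\partial_\gamma^jP)\,e_j .$$
Assume that there is a subspace $W'\subset V\cap\gamma^\perp$ of dimension $w\ge1$ such that the map
$Q\mapsto Qe_s$ is injective on $\sym^{k-s}W'$.

Then, for a general subspace $W\subset V$ of dimension $w$, every $P\in\sym^kW$ with $\Psi(P)=0$
satisfies $\partial_\gamma^sP=0$.
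\end{lemma}

\begin{proof}
Put $r=\dim\sym^{k-s}W'$. Choose a basis $x_1,\dots,x_w$ of $W'$ and a class $D\in V$ with
$D\cdot\gamma=1$. Let $W_\epsilon$ be the span of $x_1+\epsilon D,x_2,\dots,x_w$. Every element
of $\sym^kW_\epsilon$ is of the form
$$P=G(x_1+\epsilon D,x_2,\dots,x_w),$$
where $G$ is a form of degree $k$ in $w$ variables. Denoting by $\partial_1$ the derivative in the
first variable, we have
$$\partial_\gamma^jP=\epsilon^j\,(\partial_1^jG)(x_1+\epsilon D,x_2,\dots,x_w).$$
So, as $\epsilon$ tends to $0$, the linear map $G\mapsto\epsilon^{-s}\Psi(P)$ tends to
$$G\longmapsto\frac1{s!}\,(\partial_1^sG)(x_1,\dots,x_w)\,e_s ,$$
which has rank $r$ by assumption. By semicontinuity $\Psi$ has rank $\ge r$ on
$\sym^kW_\epsilon$ for small $\epsilon\neq0$, and hence on $\sym^kW$ for general $W$.

A general $W$ is not contained in $\gamma^\perp$. Therefore
$\partial_\gamma^s\colon\sym^kW\to\sym^{k-s}W$ is onto, and its kernel has codimension $r$. This
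kernel is contained in the kernel of $\Psi$, so the two coincide.
\end{proof}

\begin{theorem}\label{key}
Let $V\subset N^1$ be a subspace, and let $\alpha\in H_a$ be an algebraic class which is not a
torsion class. Let $k\ge1$ and $0\le m<\dim V$ be such that
$$a+k\le(m+1)(i-1).$$
Assume that no nonzero algebraic class of codimension $\le a+k-i$ is a torsion class. Then, for a
general subspace $W\subset V$ of codimension $m$, the map $P\mapsto P\alpha$ is injective on
$\sym^kW$.
\end{theorem}

\begin{proof}
We argue by induction on $a+k$. For $\gamma\in E$ let $s_\gamma$ be the least $j$ such that
$T_{\gamma,j}\,\alpha\ne0$, with $s_\gamma=\infty$ if there is none. Let
$$\Gamma=\{\gamma\in E\ |\ s_\gamma\le k \text{ and } V\not\subset\gamma^\perp\}.$$
By (\ref{degree}), every $\gamma\in\Gamma$ has $d_\gamma\le a+k+1$, so $\Gamma$ is finite. For
$\gamma\in\Gamma$ and $P\in\sym^kV$ set
$$\Psi_\gamma(P)=\sum_{j=s_\gamma}^k\frac1{j!}\,(\partial_\gamma^jP)\,T_{\gamma,j}\,\alpha .$$
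This is the coefficient of $z^{-1}$ in $P_\gamma(z)\,T_\gamma\,\alpha$.\par
\medskip
We claim that, for a general $W\subset V$ of codimension $m$ and for every $\gamma\in\Gamma$,
\begin{equation}\label{claim}
P\in\sym^kW,\quad\Psi_\gamma(P)=0\qquad\Longrightarrow\qquad\partial_\gamma^{s_\gamma}P=0 .
\end{equation}
As $\Gamma$ is finite, we can treat one $\gamma$ at a time. Write $s=s_\gamma$ and
$e=T_{\gamma,s}\,\alpha$. This is a nonzero algebraic class of codimension $a'=a+s+1-d_\gamma$. If
$s=k$, then $\partial_\gamma^sP$ is a constant and (\ref{claim}) is clear.

Suppose that $k'=k-s\ge1$. Since $d_\gamma\ge i$ we have
$$1\le a'+k'=a+k+1-d_\gamma\le a+k-(i-1)\le m(i-1).$$
In particular $m\ge1$, and $a'+k'<a+k$ because $i\ge2$. Moreover $a'\le a+k-i$, so $e$ is not a
torsion class. We can thus apply the induction hypothesis to the subspace $V\cap\gamma^\perp$, the
class $e$ and the integers $k'$ and $m-1$. We get a subspace $W'\subset V\cap\gamma^\perp$ of
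dimension $\dim V-m$ such that $Q\mapsto Qe$ is injective on $\sym^{k'}W'$. Now (\ref{claim})
follows from Lemma (\ref{special}).\par
\medskip
Fix $W$ as in the claim, and let $P\in\sym^kW$ be such that $P\alpha=0$. Write
$P(\nabla)\alpha=\sum q^\beta f_\beta$ as in Corollary (\ref{expand}), so that $f_0=0$. We show that
all the $f_\beta$ vanish. If not, choose $\gamma\in E$ of minimal degree with $f_\gamma\ne0$.
Formula (\ref{basic}) then reduces to
\begin{equation}\label{first}
f_\gamma=P_\gamma(z)\,T_\gamma\,\alpha .
\end{equation}
The left side is a nonzero polynomial in $z$. Hence $s_\gamma$ is finite, and $T_\gamma\alpha$
involves only powers $z^{-j}$ with $j>s_\gamma$. To reach a contradiction it is enough to prove that
$P_\gamma(z)$ has degree $\le s_\gamma$ in $z$.

This is clear if $s_\gamma>k$. It is also clear if $V\subset\gamma^\perp$, since then
$P_\gamma(z)=P$. In the remaining case $\gamma\in\Gamma$. The coefficient of $z^{-1}$ in
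(\ref{first}) gives $\Psi_\gamma(P)=0$. By (\ref{claim}) we get $\partial_\gamma^{s_\gamma}P=0$, as
required.\par
\medskip
Therefore $P(\nabla)\alpha=0$. Since $\alpha$ is not a torsion class, $P=0$.
\end{proof}

\begin{theorem}\label{betti}
Let $X$ be a Fano manifold of Picard number $\rho$ and pseudoindex $i\ge2$. Let $0\le m<\rho$ and
$1\le k\le(m+1)(i-1)$, and assume that $X$ satisfies $(D_{k-i})$. Then
$\sym^kW\to H^{2k}(X,\C)$ is injective for a general subspace $W\subset H^2(X,\C)$ of codimension
$m$. In particular
$$b_{2k}(X)\ \ge\ \binom{\rho-m+k-1}{k}.$$
The assumption is automatic if $k\le i+1$. It holds for every $k$ if the even cohomology of $X$ is
generated by divisors.
\end{theorem}

\begin{proof}
By Corollary (\ref{notors}) we can apply Theorem (\ref{key}) with $V=N^1$ and $\alpha=1$. The last
two assertions follow from Remark (\ref{when}).
\end{proof}

\begin{corollary}\label{all}
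Let $X$ be a Fano manifold of dimension $n$, Picard number $\rho$ and pseudoindex $i\ge2$. Assume that
$H^{2a}(X,\C)$ is spanned by products of divisors for $2a\le n-2i$. Then
$$b_{2k}(X)\ \ge\ \binom{\rho}{k}\qquad\text{for every }k,$$
and the total Betti number of $X$ is at least $2^\rho$.
\end{corollary}

\begin{proof}
We may assume $1\le k\le\rho$. If $k\le n/2$, then $(D_{k-i})$ holds by Remark (\ref{when}), and we
take $m=k-1$ in Theorem (\ref{betti}).

If $k>n/2$, then $\rho-k\le n-k<k$, because $\rho\le n$ by Theorem (\ref{GM}). By Poincar\'e
duality and the first case,
$$b_{2k}(X)=b_{2n-2k}(X)\ge\binom{\rho}{n-k}\ge\binom{\rho}{k}.\qedhere$$
\end{proof}

\begin{remark}
The assumption of Corollary (\ref{all}) holds for toric manifolds and for complete flag manifolds. By
the Lefschetz hyperplane theorem it also holds for smooth complete intersections of ample divisors in
any projective manifold whose even cohomology is generated by divisors. For toric $X$ the corollary
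reads as follows: if all the edges of a smooth reflexive $n$-polytope with $n+\rho$ facets have
lattice length $\ge2$, then its $h$-vector satisfies $h_k\ge\binom\rho k$.
\end{remark}

\begin{remark}\label{left}
Condition $(D_{k-i})$ was used only to exclude torsion classes. Such classes do exist, for example
the primitive class of a four-dimensional quadric. The following observation disposes of that
example.

Let $B\subset H$ be a graded subspace of torsion classes which is stable under the divisors and
under the $S_\beta$. By Proposition (\ref{fund}) and induction on $d_\gamma$ and $j$, it is stable
under all the $T_{\gamma,j}$. The proof of Theorem (\ref{key}) can then be carried out in $H/B$. In
its last step we find that $P(\delta)\alpha$ lies in $B\otimes\C[\Lambda]\subset\B$, which again
forces $P=0$. So it suffices to assume that the torsion algebraic classes of codimension
$\le a+k-i$ belong to $B$.

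In particular, Conjecture (\ref{main}) holds for $X$ whenever the torsion submodule $\B$ is of the
form $B\otimes\C[\Lambda]$ for a graded subspace $B\subset H$. This is the case, with $B=0$, when $\M$
is irreducible. We do not know whether it is the case for every Fano manifold.
\end{remark}

\section{Low degrees}\label{low}

In this section $X$ is an arbitrary Fano manifold of pseudoindex $i\ge2$. We determine how many
relations can occur in the first degree where any are possible.

\begin{theorem}\label{degi}
Let $X$ be a Fano manifold of Picard number $\rho$ and pseudoindex $i\ge2$. Let $I_k$ be the kernel
of $\sym^kH^2(X,\C)\to H^{2k}(X,\C)$. Then $I_k=0$ for $k<i$, and $\dim I_i\le\rho$. Moreover,
$\dim I_i=\rho$ if and only if $X=(\proj^{i-1})^\rho$.
\end{theorem}

\begin{proof}
The first assertion is the case $m=0$ of Theorem (\ref{betti}).

Let $\gamma\in E$ be a class of degree $i$. By (\ref{degree}) we can write
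$$T_\gamma1=z^{-i}\,(c_\gamma+z^{-1}y_1+z^{-2}y_2+\dots),\qquad c_\gamma\in\C,\quad y_j\in H_j .$$
Let $P\in I_i$ and write $P(\nabla)1=\sum q^\beta f_\beta$. This element is homogeneous of degree $i$
and $f_0=0$. So only classes of degree $i$ occur in it, and their coefficients are scalars. For such a
class $\gamma$, formula (\ref{basic}) gives
\begin{equation}\label{scalar}
P_\gamma(z)\,T_\gamma1=f_\gamma=c_\gamma\,P(\gamma),
\end{equation}
where the last equality comes from the coefficient of $z^0$.

Let $\Gamma$ be the set of classes $\gamma\in E$ of degree $i$ with $c_\gamma\ne0$. For
$\gamma\in\Gamma$ the element $T_\gamma1$ is invertible in the ring $H[z,z^{-1}]$. Hence, if
$P(\gamma)=0$, formula (\ref{scalar}) shows that $P_\gamma(z)$ vanishes in $H[z]$. In particular
$\partial_\gamma P\in I_{i-1}=0$. We have proved that
\begin{equation}\label{inv}
P\in I_i,\quad\gamma\in\Gamma,\quad P(\gamma)=0\qquad\Longrightarrow\qquad\partial_\gamma P=0 .
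\end{equation}

Choose $\gamma_1,\dots,\gamma_t\in\Gamma$ forming a basis of the span of $\Gamma$. Suppose that
$P\in I_i$ vanishes at $\gamma_1,\dots,\gamma_t$. By (\ref{inv}) we get $\partial_\gamma P=0$, and so
$P(\gamma)=0$, for every $\gamma$ in this span. Then $P(\nabla)1=0$ by (\ref{scalar}), and $P=0$ by
Corollary (\ref{notors}). Thus evaluation at the $\gamma_j$ embeds $I_i$ in $\C^t$, and
$\dim I_i\le t\le\rho$.\par
\medskip
Assume now that $\dim I_i=\rho$. Then $t=\rho$, and for each $j$ there is $P_j\in I_i$ which takes the
value $1$ at $\gamma_j$ and vanishes at the other $\gamma_l$. Let $x_1,\dots,x_\rho$ be the basis of
$N^1$ dual to the $\gamma_j$. By (\ref{inv}) the polynomial $P_j$ depends only on $x_j$, so
$P_j=x_j^i$. Hence $x_1^i=\dots=x_\rho^i=0$ in $H$. Since $(-K_X)^n\ne0$, this forces
$n\le\rho(i-1)$, and $X=(\proj^{i-1})^\rho$ by Theorem (\ref{GM}). The converse is clear.
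\end{proof}

\begin{theorem}\label{uncond}
Let $X$ be a Fano manifold of Picard number $\rho$ and pseudoindex $i\ge2$. Then
\begin{itemize}
\item[(a)] $b_{2k}(X)\ge\binom{\rho+k-1}{k}$ for $k<i$;
\item[(b)] $b_{2i}(X)\ge\binom{\rho+i-1}{i}-\rho$, with equality if and only if
$X=(\proj^{i-1})^\rho$;
\item[(c)] $b_{2i+2}(X)\ge\binom{\rho+i-1}{i+1}$ if $i\ge3$;
\item[(d)] $b_6(X)\ge\binom{\rho}{3}$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Theorem (\ref{degi}). Part (c) is empty for $\rho=1$, and part (d) is
empty for $\rho\le2$. Otherwise they are the cases $(m,k)=(1,i+1)$ and $(m,k)=(2,3)$ of Theorem
(\ref{betti}). In both cases $k\le i+1$, so no assumption is needed.
\end{proof}

\begin{corollary}
In the situation of Corollary (\ref{all}), the total Betti number of $X$ equals $2^\rho$ if and only
if $X=(\proj^1)^\rho$.
\end{corollary}

\begin{proof}
If the total Betti number is $2^\rho$, then $b_4(X)=\binom\rho2$. Part (a) of Theorem (\ref{uncond})
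excludes $i\ge3$, and part (b) then gives $X=(\proj^1)^\rho$. The converse is clear.
\end{proof}

\end{document}
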